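\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{The}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Def}{Definition}
\newtheorem*{Rems}{Remarks}

\def\E{\mathbb{E}}
\def\N{\mathbb{N}}
\def\P{\mathbb{P}}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{A Short Proof of the Scaling of the Longest Increasing Subsequence for $k$-Card-Minimum Random Permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A $k$-card-minimum permutation is dealt from a deck of $n$ numbered cards by repeatedly sampling $k$ of the remaining cards and removing the lowest one seen. Travers proved that, when $k=o(n)$, the length $L$ of its longest increasing subsequence lies asymptotically between $\frac12\sqrt{kn}$ and $4e\sqrt{kn}$, both in mean and with high probability.

We give a short, self-contained proof of this theorem, with $2e$ in place of $4e$. The upper bound is a single union bound, and the lower bound is a single induction on the size of the deck. In a separate section we also recover Travers's weak law for $L$ and his limit theorems for the number of inversions.
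\end{abstract}

\section{Introduction}
\label{sec:Intro}

Take a deck of cards numbered $1,\dots,n$ and deal them out one by one, each time choosing uniformly among those not yet dealt. The cards then appear in uniformly random order. Suppose instead that the dealer samples $k$ cards at each step and always deals the lowest. Low cards now tend to appear early, and one may ask how close to sorted the result is. This model was introduced by Travers \cite{Travers}, following a suggestion of Pinsky.

\begin{Def}
\label{def:kCM}
Let $k\in\N$ and let $D$ be a finite set of integers. The \emph{$k$-card-minimum ($k$CM) procedure} on the deck $D$ starts from $D_1=D$. At each time $t=1,\dots,|D|$ it takes $k$ independent uniform samples from $D_t$, calls their minimum $C_t$, and sets $D_{t+1}=D_t\setminus\{C_t\}$. Its output is $\sigma=(C_1,\dots,C_{|D|})$.
\end{Def}

The deck is $\{1,\dots,n\}$ unless stated otherwise. Other decks are allowed because they arise in our induction.

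\subsection{Measures of Order}

Our main concern is the length $L$ of the longest increasing subsequence of $\sigma$. We also briefly consider the number of inversions $I$.

\begin{Def}
For $\sigma=(C_1,\dots,C_n)$, let $L=L(\sigma)$ be the largest $\ell$ such that $C_{t_1}<\dots<C_{t_\ell}$ for some $t_1<\dots<t_\ell$. Let $I=I(\sigma)$ be the number of pairs $t<t'$ with $C_t>C_{t'}$.
\end{Def}

\subsection{Summary of Results and Comparison to the Original Proof}

In the uniform case $k=1$ one has $L\sim2\sqrt n$ \cite{LS,VK}. The principal theorem of \cite{Travers} on increasing subsequences says that $L$ has order $\sqrt{kn}$, with explicit constants, throughout the range $k=o(n)$. We simplify both halves of its proof.

The upper bound in \cite{Travers} starts from the fact that a given card is dealt from an $m$-card deck with probability at most $k/m$. This deteriorates as the deck empties. Time is therefore cut into geometrically shrinking blocks, and the blocks and the leftover times are estimated separately. We observe that the rank $r$ of the dealt card is at most $m$, so that $k/m\le k/\sqrt{mr}$. With this replacement the union bound over the whole permutation factors as a square, and no blocks are needed.

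The lower bound in \cite{Travers} builds a subsequence along a sequence of stopping times and counts two kinds of lost cards. It then splits into cases according to the number of usable draws, couples those draws to Bernoulli variables, and applies a Chernoff bound. We replace all of these steps by one inequality for the generating function of $L$, proved by conditioning on the first card.

\subsection{Motivation and Related Work}

The $k$CM model is an instance of the power of choice, whose best known example is balanced allocation \cite{ABKU}. Jasi\'nska and R\'ath \cite{JR} found its permuton limit and confirmed that its band structure resembles that of the Mallows model. The order of $L$ is also known for two other biased ways of dealing a deck: for Mallows permutations by Bhatnagar and Peled \cite{BP}, and for Luce permutations with nonincreasing weights by Borga and Dubach \cite{BD}. For the $k$CM scaling theorem we know of no earlier proof other than that of Travers.

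Several of our ingredients are borrowed. Bounding $L$ by a first moment is classical \cite{Ham}, and a union bound over relative ranks was used for Mallows permutations in \cite[Section 4.2]{BP}. From \cite{Travers} we take the estimate $k/m$, the threshold $\sqrt{n/k}$ for accepting a card, and the observation that the samples remain independent and uniform when conditioned to lie in the top part of the deck. The device of either keeping or skipping the first card comes from the theory of online selection; see Baer and Brock \cite{BB}, Samuels and Steele \cite{SS}, and Peng and Steele \cite{PS}. What we add is the factorization of the union bound, and the inductive estimate for the generating function.

\section{Statement of Results}
\label{sec:Results}

The main theorem is stated in Section \ref{subsec:Scaling} and proved in Section \ref{sec:LIS}. Two supplementary results are stated in Section \ref{subsec:Other} and proved in Section \ref{sec:Other}. Our conventions are these:
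\begin{itemize}
\item $[n]=\{1,\dots,n\}$.
\item $\P$, $\E$ and $\Var$ refer to the $k$CM procedure. In limit statements $n\to\infty$, the deck is $[n]$, and $k=k_n$.
\item Results of \cite{Travers} are numbered as in its arXiv version of June 2014.
\end{itemize}

\subsection{Scaling of $L$}
\label{subsec:Scaling}

The following is \cite[Theorem 5]{Travers}, with the upper constant halved.

\begin{The}
\label{thm:Main}
Let $k_n$ be positive integers with $k_n=o(n)$. Then
\[
\frac12\le\liminf_{n\to\infty}\frac{\E(L)}{\sqrt{k_nn}}
\le\limsup_{n\to\infty}\frac{\E(L)}{\sqrt{k_nn}}\le 2e,
\]
and for every $\epsilon>0$,
\[
\lim_{n\to\infty}\P\left(\frac12-\epsilon\le\frac{L}{\sqrt{k_nn}}\le 2e+\epsilon\right)=1.
\]
\end{The}

It follows from two inequalities, neither of which restricts $k$ or $n$.

\begin{Prop}
\label{prop:Upper}
For all $k,n,\ell\in\N$,
\[
\P(L\ge\ell)\le\frac{(4kn)^\ell}{(\ell!)^2}\le\left(\frac{2e\sqrt{kn}}{\ell}\right)^{2\ell}.
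\]
\end{Prop}

\begin{Prop}
\label{prop:Lower}
Let $k,n\in\N$ and $p=1-e^{-\sqrt{k/n}}$. For all $0<s<1/2$,
\[
\E\left[(1-2s)^L\right]\le e^{-spn}.
\]
\end{Prop}

\begin{Rems}~
\begin{enumerate}
\item Proposition \ref{prop:Lower} says that, on $(0,1)$, the generating function of $L$ is at most that of a Poisson variable with mean $pn/2$. This mean is asymptotic to $\frac12\sqrt{kn}$ when $k=o(n)$.
\item The proof of Proposition \ref{prop:Upper} applies to every online rule for selecting one of the $k$ samples. So the Question in \cite[Section 2.4]{Travers}, whether all such rules have $L\le B\sqrt{k_nn}$ with high probability, has an affirmative answer for any $B>2e$. Travers's block argument also extends to all such rules, with its larger constant.
\end{enumerate}
\end{Rems}

\subsection{The Weak Law and Inversion Results}
\label{subsec:Other}

The remaining limit theorems of \cite{Travers} can also be proved briefly. They play no part in the proof of Theorem \ref{thm:Main}. The first is \cite[Proposition 3 and Theorem 6]{Travers}.

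\begin{The}[Weak Law of Large Numbers]
\label{thm:WeakLaw}
For all $k,n\in\N$ we have $\Var(L)\le n/4$. If $k_n\to\infty$ and $k_n=o(n)$, then $L/\E(L)\to1$ in probability.
\end{The}

The second contains \cite[Theorems 1--4]{Travers}, and treats fixed and growing $k$ together. Put
\[
a_k=\frac1{2(k+1)},\qquad b_k=\frac{k}{3(k+1)^2(k+2)}.
\]

\begin{The}[Inversions]
\label{thm:Inversions}
If $k=k_n=o(n)$, then
\[
\E(I)=a_kn^2+O(n),\qquad \Var(I)=b_kn^3+O(n^2/k).
\]
Moreover $I/(a_kn^2)\to1$ in probability, and $(I-\E(I))/\sqrt{\Var(I)}$ converges in distribution to a standard normal variable.
\end{The}

\section{Analysis of Longest Increasing Subsequence}
\label{sec:LIS}

This section contains the entire proof of Theorem \ref{thm:Main}. We prove the two propositions in turn and then combine them.

\subsection{Upper Bound on $L$}

\begin{proof}[Proof of Proposition \ref{prop:Upper}]
Let $R_m$ be the rank, counted from the top of the current deck, of the card dealt when $m$ cards remain. That is, $R_m=|\{c\in D_t:c\ge C_t\}|$ with $t=n-m+1$. Along an increasing subsequence these sets strictly shrink. So if $L\ge\ell$, there are $m_1>\dots>m_\ell$ and $r_1>\dots>r_\ell$ in $[n]$ with $R_{m_i}=r_i$ for all $i$.

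Given the earlier cards, the event $R_m=r$ is impossible if $r>m$. If $r\le m$, it requires one specified card to be among the $k$ samples, and so has conditional probability at most $k/m\le k/\sqrt{mr}$. Hence
\[
\P(L\ge\ell)
\le\sum_{m_1>\dots>m_\ell}\ \sum_{r_1>\dots>r_\ell}\ \prod_{i=1}^\ell\frac{k}{\sqrt{m_ir_i}}
\le k^\ell\left[\frac1{\ell!}\Bigg(\sum_{j=1}^n\frac1{\sqrt j}\Bigg)^{\ell}\,\right]^2 .
\]
Now use $\sum_{j=1}^nj^{-1/2}\le2\sqrt n$ and $\ell!\ge(\ell/e)^\ell$.
\end{proof}

\subsection{Lower Bound on $L$}

\begin{proof}[Proof of Proposition \ref{prop:Lower}]
Fix $k,n,s$ and write $z=1-2s$. Run the procedure on any deck $D\subseteq[n]$. Let $U$ consist of the $u$ highest cards of $D$, where $0\le u\le|D|$, and let $L_U$ be the length of the longest increasing subsequence using only cards of $U$. We show by induction on $|D|$ that
\begin{equation}
\label{eq:Induction}
\E\left[z^{L_U}\right]\le e^{-spu}.
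\end{equation}
The proposition is the case $U=D=[n]$.

The case $u=0$, which includes the empty deck, is trivial. Let $u\ge1$ and condition on the first card $C$. What follows it is the $k$CM procedure on $D\setminus\{C\}$. If $C\notin U$, the induction hypothesis gives $\E[z^{L_U}\mid C]\le e^{-spu}$ directly.

If $C\in U$, let $Y$ be the number of cards of $U$ below $C$. An increasing subsequence may skip $C$ and use the top $u-1$ remaining cards. It may also begin with $C$ and continue in the top $u-1-Y$ remaining cards. The induction hypothesis applies to both options, so
\begin{equation}
\label{eq:Step}
\E\left[z^{L_U}\mid C\right]\le e^{-sp(u-1)}\min\left\{1,\,ze^{spY}\right\}.
\end{equation}

Put $w=\sqrt{n/k}$, so that $p=1-e^{-1/w}\le1/w$. When $Y\le w$, the minimum in \eqref{eq:Step} is at most
\[
(1-2s)e^{s}\le(1-s)^2e^s\le1-s.
\]
Now $C\in U$ exactly when all $k$ samples lie in $U$. Given this event, they are independent and uniform on $U$. For $Y>w$ they must all miss more than $w$ of the lowest cards of $U$, so
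\[
\P(Y>w\mid C\in U)\le\max\{1-w/u,\,0\}^k\le e^{-kw/n}=1-p.
\]
Averaging \eqref{eq:Step} therefore gives
\[
\E\left[z^{L_U}\mid C\in U\right]\le e^{-sp(u-1)}(1-sp)\le e^{-spu},
\]
which proves \eqref{eq:Induction}.
\end{proof}

\subsection{Scaling of $L$}

\begin{proof}[Proof of Theorem \ref{thm:Main}]
Write $\lambda=\sqrt{k_nn}$, which tends to infinity, and fix $0<\epsilon<1/2$.

Let $q=(2e/(2e+\epsilon))^2<1$. By Proposition \ref{prop:Upper}, $\P(L\ge\ell)\le q^\ell$ for every integer $\ell\ge(2e+\epsilon)\lambda$. Hence $\P(L>(2e+\epsilon)\lambda)\to0$, and
\[
\E(L)=\sum_{\ell\ge1}\P(L\ge\ell)\le(2e+\epsilon)\lambda+\frac1{1-q}.
\]

Since $k_n=o(n)$, we have $pn\sim\lambda$. Markov's inequality and Proposition \ref{prop:Lower} with $s=\epsilon$ give
\[
\P\big(L<(\tfrac12-\epsilon)\lambda\big)
\le(1-2\epsilon)^{-(1/2-\epsilon)\lambda}\,e^{-\epsilon pn}
=e^{-(c+o(1))\lambda},
\]
where $c=\epsilon+(\frac12-\epsilon)\log(1-2\epsilon)$. Here $c>0$, because $x\log x>x-1$ for $0<x<1$. So this probability also tends to $0$, and consequently $\E(L)\ge(\frac12-\epsilon-o(1))\lambda$. As $\epsilon$ may be taken arbitrarily small, both assertions follow.
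\end{proof}

\section{Analysis of the Weak Law and Inversions}
\label{sec:Other}

We finish with the two supplementary theorems.

\subsection{Preliminaries}

As in \cite{Travers}, let $I_t$ be the number of cards of $D_t$ below $C_t$. The sequence $(I_1,\dots,I_n)$ is the Lehmer code of $\sigma$. It determines $\sigma$, and its sum is $I$. With $m=n-t+1$,
\begin{equation}
\label{eq:Code}
\P(I_t\ge j\mid C_1,\dots,C_{t-1})=(1-j/m)^k,\qquad j=0,\dots,m,
\end{equation}
so the $I_t$ are independent. We use two standard facts.
\begin{itemize}
\item \emph{Efron--Stein inequality} \cite[Theorem 3.1]{BLM}. If $F$ is a square integrable function of independent variables $X_1,\dots,X_n$, then
\[
\Var(F)\le\sum_{t=1}^n\E\left[\Var(F\mid X_\tau,\ \tau\ne t)\right].
\]
\item \emph{Lyapunov's theorem} \cite[Theorem 27.3]{Bil}. For each $n$ let $S_n$ be a finite sum of independent variables $X_{n,m}$. If
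\[
\Var(S_n)^{-3/2}\sum_m\E|X_{n,m}-\E(X_{n,m})|^3\to0,
\]
then $(S_n-\E(S_n))/\sqrt{\Var(S_n)}$ converges in distribution to a standard normal variable.
\end{itemize}

\subsection{Variance Estimate for $L$}

The argument here is Travers's, arranged so that no case analysis is needed.

\begin{proof}[Proof of Theorem \ref{thm:WeakLaw}]
Suppose the codes of $\sigma$ and $\sigma'$ differ only in coordinate $t$. The two permutations agree before time $t$, so they share the deck $D_t=\{d_1<\dots<d_m\}$. Their entries after time $t$ have the same relative order, and in either permutation the $i$-th lowest of these entries is $d_i$ or $d_{i+1}$. So wherever $\sigma$ has $d_b$ after time $t$, $\sigma'$ has some $d_{b'}$ with $b'\ge b-1$.

Take a longest increasing subsequence of $\sigma$, and delete its first entry at a time $\ge t$, if there is one. Call that entry $d_a$. On passing to $\sigma'$, the later entries remain increasing and are at least $d_a$, while the earlier entries are unchanged and are below $d_a$. Thus $L(\sigma')\ge L(\sigma)-1$, and by symmetry $|L(\sigma)-L(\sigma')|\le1$.

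Each conditional variance in the Efron--Stein inequality is therefore at most $1/4$, and $\Var(L)\le n/4$. Theorem \ref{thm:Main} now gives $\Var(L)/\E(L)^2=O(1/k_n)$, and Chebyshev's inequality gives the weak law.
\end{proof}

\subsection{Inversions}

\begin{proof}[Proof of Theorem \ref{thm:Inversions}]
We may assume $k\le n$. Let $V_1,\dots,V_n$ be independent, each the minimum of $k$ independent uniform variables on $[0,1]$. These are Beta$(1,k)$ variables, with mean $2a_k$ and variance $3b_k$. By \eqref{eq:Code} we may take $I_{n-m+1}=\lfloor mV_m\rfloor$. Then
\[
I=S-\Delta,\qquad S=\sum_{m=1}^n mV_m,
\]
where $\Delta$ is a sum of $n$ independent variables with values in $[0,1]$. In particular $0\le\Delta\le n$ and $\Var(\Delta)\le n/4$.

We have $\E(S)=a_kn(n+1)$ and $\Var(S)=b_kn^3(1+O(1/n))$, and the latter is of order $n^3/k^2$. The standard deviations of $I$ and $S$ differ by at most $\sqrt n/2$. This gives both moment estimates, and the weak law follows by Chebyshev's inequality.

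Finally, $\P(kV_m\ge x)\le e^{-x}$, so $\E|V_m-\E(V_m)|^3=O(k^{-3})$. The ratio in Lyapunov's theorem for $S$ is thus $O(n^{-1/2})$, and $S$ is asymptotically normal. So is $I$, since $\Var(\Delta)/\Var(S)=O(k^2/n^2)\to0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABKU} Y. Azar, A. Z. Broder, A. R. Karlin and E. Upfal. Balanced allocations. \emph{SIAM J. Comput.} 29 (1999), 180--200.

\bibitem{BB} R. M. Baer and P. Brock. Natural sorting over permutation spaces. \emph{Math. Comp.} 22 (1968), 385--410.

\bibitem{BP} N. Bhatnagar and R. Peled. Lengths of monotone subsequences in a Mallows permutation. \emph{Probab. Theory Related Fields} 161 (2015), 719--780. arXiv:1306.3674.

\bibitem{Bil} P. Billingsley. \emph{Probability and Measure}, 3rd edition. Wiley, 1995.

\bibitem{BD} J. Borga and V. Dubach. The longest increasing subsequences of Luce permutations and permutons. arXiv:2610.30382, 2026.

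\bibitem{BLM} S. Boucheron, G. Lugosi and P. Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.

\bibitem{Ham} J. M. Hammersley. A few seedlings of research. \emph{Proc. Sixth Berkeley Symp. Math. Statist. Probab.}, Vol. I (1972), 345--394.

\bibitem{JR} J. Jasi\'nska and B. R\'ath. Permuton limit of a generalization of the Mallows and $k$-card-minimum models. arXiv:2412.07258, 2024.

\bibitem{LS} B. F. Logan and L. A. Shepp. A variational problem for random Young tableaux. \emph{Adv. Math.} 26 (1977), 206--222.

\bibitem{PS} P. Peng and J. M. Steele. Sequential selection of a monotone subsequence from a random permutation. \emph{Proc. Amer. Math. Soc.} 144 (2016), 4973--4982. arXiv:1509.04617.

\bibitem{SS} S. M. Samuels and J. M. Steele. Optimal sequential selection of a monotone sequence from a random sample. \emph{Ann. Probab.} 9 (1981), 937--947.

\bibitem{Travers} N. F. Travers. Inversions and longest increasing subsequence for $k$-card-minimum random permutations. \emph{Electron. J. Probab.} 20 (2015). arXiv:1406.3911.

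\bibitem{VK} A. M. Vershik and S. V. Kerov. Asymptotics of the Plancherel measure of the symmetric group and the limit form of Young tableaux. \emph{Soviet Math. Dokl.} 18 (1977), 527--531.

\end{thebibliography}

\end{document}
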